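\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{\textbf{Skew lines on surfaces in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\footnotesize \emph{\textbf{Abstract.---} We show that Miyaoka's bound $2d(d-2)$ for the number of pairwise disjoint lines on a smooth surface of degree $d\geq 4$ in $\PP^3$ is valid in characteristic $p>3(d-1)(d-2)$, and that it is valid up to an error $O(d^4/p^2)$ for all $p>2d$. The same holds for lines in the smooth locus of a normal surface. In contrast, in every odd characteristic there are normal surfaces of arbitrarily large degree $d$ with about $d^3/4$ such lines, and this order of growth is the largest possible.\\ \\
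\indent \textbf{MSC.---} 14J70, 14N20, 14G17, 14J60}}
\\ ${}$

\section{Introduction}

Let $X$ be a smooth surface of degree $d\geq 4$ in $\PP^3$. Over the complex numbers, Miyaoka \cite[\S 2.2]{Miy} proved that $X$ contains at most $2d(d-2)$ pairwise disjoint lines. This number is reached in degrees $4$, $6$ and $8$ (see \cite{BS,FLR,Bon}), and in every degree there are examples with $d(d-2)+2$ disjoint lines \cite{Rams}. Miyaoka's proof rests on an orbifold form of the Bogomolov--Miyaoka--Yau inequality, which is false in characteristic $p>0$. Langer \cite{Lan2} has a logarithmic substitute for pairs that lift modulo $p^2$, but a surface with many lines has no reason to lift together with its lines. In fact the bound itself can fail: by \cite{Coo}, the Hermitian surface of degree $8$ in characteristic $7$ contains $98>96$ disjoint lines. So one asks for which $p$ the bound survives, and how badly it can fail otherwise. Spreading out shows that for fixed $d$ only finitely many primes are exceptional, but it does not locate them. The explicit estimates known to us are far from Miyaoka's. For $p>d$ there is the bound $11d^2-30d+18$ of Bauer and Rams \cite{BR} on the number of all lines. For arbitrary $p$ the Picard number gives a bound of order $d^3$, and for the Hermitian surface of degree $q+1$ there is the bound $(q^3+q+2)/2$ of \cite{DKMS}.

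In Section \ref{sec main}, we prove Miyaoka's bound for $p>3(d-1)(d-2)$. It follows from an inequality that holds for all $p>d$ and for all normal surfaces. We do not use any form of the Bogomolov--Miyaoka--Yau inequality. Instead, we observe that the number $2d(d-2)$ also comes out of the discriminant of the tangent bundle of $\PP^3$, restricted to $X$ and modified along the lines. Section \ref{sec extremal} shows that the bound is attained in characteristic $p$ in degrees $4$ and $6$. In Section \ref{sec cubic}, we turn to small characteristic. For each power $q$ of an odd prime, we construct a normal surface of degree $d=2q+2$ with $d(q^2+1)$ disjoint lines in its smooth locus. This shows that for normal surfaces the maximal order of growth is $d^3$. Two questions are not answered here: we do not determine the smallest threshold for $p$, and we do not know whether a \emph{smooth} surface in $\PP^3$ can contain more than $O(d^2)$ disjoint lines.

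\section{Main theorem} \label{sec main}

The ground field $k$ is algebraically closed of characteristic $p>0$. We write $\PP^3$ for the space of one-dimensional subspaces of $V=k^4$.

\begin{definition}
Let $X\subset\PP^3$ be a normal surface. A {\it skew set} on $X$ is a finite set of pairwise disjoint lines, each contained in the smooth locus of $X$.
\end{definition}

\begin{theorem} \label{thm main}
Let $X\subset\PP^3$ be a normal surface of degree $d\geq 4$ and assume $p>d$. If $X$ has a skew set of $N$ lines, then
$$N\leq 2d(d-2)+\frac{3(d-2)^2}{p^2-4}\,\bigl(N+d(d-2)\bigr).$$
\end{theorem}

\begin{corollary} \label{cor main}
If $p>2d$, then
$$N\leq 2d(d-2)+\frac{9d(d-2)^3}{p^2-3(d-2)^2-4}\leq 2d(d-2)+\frac{36\,d^4}{p^2}.$$
If $p>3(d-1)(d-2)$, then $N\leq 2d(d-2)$.
\end{corollary}

We first fix some notation. Put $n=d-2\geq 2$. The theorem is trivial for $N\leq 2dn$, so we assume $N>2dn$ until the end of its proof. Let $f$ be an equation of $X$, and let $Y\to X$ be a resolution of singularities that is an isomorphism over the smooth locus. Let $H$ be the pull-back to $Y$ of the plane class and let $D\subset Y$ be the sum of the $N$ lines. By adjunction, each line $L\subset D$ has $L^2=-n$. Hence the $\mathbb{Q}$-divisor
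$$A=H+\frac{1}{n}D$$
is nef, and it has degree zero on the components of $D$ and on the exceptional curves of $Y\to X$. We set
\begin{equation} \label{eq a}
a=A^2=A\cdot H=d+\frac Nn,\qquad \eta=a-3d=\frac{N-2dn}{n}\geq\frac1n .
\end{equation}

Degrees, slopes and semistability of torsion-free sheaves on $Y$ are always taken with respect to $A$. For a torsion-free sheaf $E$ of rank $r$ and slope $\mu(E)=c_1(E)\cdot A/r$, let $\nu_1\geq\ldots\geq\nu_r$ be the slopes of its Harder--Narasimhan factors, each repeated according to its rank. We define
$$w(E)=\sum_{i}\bigl(\nu_i-\mu(E)\bigr)^2=\frac1r\sum_{i<j}(\nu_i-\nu_j)^2,\qquad \Delta(E)=c_1(E)^2-2r\ch_2(E).$$
Finally, $\Phi$ denotes the absolute Frobenius morphism of $Y$, and
$$Q=(V\otimes\cO_Y)/\cO_Y(-H)$$
is the pull-back of $T_{\PP^3}(-1)$. It has rank $3$ and slope $a/3$.

We use Langer's form of Bogomolov's inequality in characteristic $p$ (see \cite[Theorems 3.2 and 3.3]{Lan1}), which allows nef polarisations. We need only the following consequence, and the value of the constant plays no role.
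\begin{itemize}
\item[(B)] There is a constant $\beta\geq 0$, depending only on $Y$ and $A$, such that $\Delta(G)\geq-\beta$ for every semistable torsion-free sheaf $G$ of rank at most $3$ on $Y$.
\end{itemize}

The first lemma says that too many lines force the Frobenius pull-backs of $Q$ to be unstable. Its proof amounts to giving $Q$ a parabolic structure of weight $1/n$ along $D$. Bogomolov's inequality for a bundle with weights along lines was used by Panov \cite{Pan} for arrangements in the complex plane.

\begin{lemma} \label{lem discriminant}
We have $2a\eta\leq 3\liminf_{e\to\infty}p^{-2e}\,w(\Phi^{e*}Q)$.
\end{lemma}
\begin{proof}
Put $s=p^e$ and $m=\lfloor s/n\rfloor$. Let $L\subset D$ be a line, and choose coordinates in which it is given by $x_2=x_3=0$. The bundle $\Phi^{e*}Q$ is the cokernel of the map
$$(x_0^s,x_1^s,x_2^s,x_3^s):\cO_Y(-sH)\to\cO_Y^{\oplus4}.$$
Since $m\leq s$, projection to the last two factors induces a surjection $\Phi^{e*}Q\to\cO_{mL}^{\oplus2}$. The lines are disjoint, so together these maps give a surjection $\Phi^{e*}Q\to\cO_{mD}^{\oplus2}$. Its kernel $E$ satisfies
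$$c_1(E)=sH-2mD,\qquad \ch_2(E)=-\tfrac12s^2H^2+m^2D^2 .$$
Using $H^2=d$, $H\cdot D=N$ and $D^2=-nN$, we find
$$\Delta(E)=4ds^2-4Nsm+2nNm^2 .$$
Therefore $\Delta(E)/s^2$ tends to $4d-2N/n=-2\eta$ as $e\to\infty$.

Intersect the Harder--Narasimhan filtration of $\Phi^{e*}Q$ with $E$, and let $G_i$ be the factors of the resulting filtration, of ranks $r_i$. Each $G_i$ is a subsheaf of the corresponding factor of $\Phi^{e*}Q$ and agrees with it outside $D$. Since $A$ has degree zero on the components of $D$, the two sheaves have the same slope. In particular, $G_i$ is semistable. With $\xi_{ij}=c_1(G_i)/r_i-c_1(G_j)/r_j$, additivity of the Chern character gives
$$\Delta(E)=\sum_i\frac{3}{r_i}\Delta(G_i)-\sum_{i<j}r_ir_j\,\xi_{ij}^2 .$$
By the Hodge index theorem, $\xi_{ij}^2\leq(\xi_{ij}\cdot A)^2/a$. Together with (B), this yields
$$\Delta(E)\geq-9\beta-\frac3a\,w(\Phi^{e*}Q).$$
Now divide by $s^2$ and let $e\to\infty$.
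\end{proof}

The next lemma limits the instability that Frobenius can create. The use of the canonical connection for this purpose is well known (see \cite{She,Sun,Lan1}).

\begin{lemma} \label{lem frobenius}
Let $E$ be a torsion-free sheaf of rank $3$ on $Y$. Then
$$w(\Phi^*E)\leq p^2w(E)+2n^2a^2 .$$
If $E$ is not semistable, the term $2n^2a^2$ can be replaced by $\frac12n^2a^2$.
\end{lemma}
\begin{proof}
The six twisted vector fields $(\partial_if)\partial_j-(\partial_jf)\partial_i$ generate $T_X(n)$ on the smooth locus of $X$. Contracting with them, we get an injection
$$\Omega_Y\hookrightarrow\cO_Y(nH+Z)^{\oplus6}$$
for some exceptional divisor $Z$. Note that $(nH+Z)\cdot A=na$.

Let $G$ be semistable and let $G'$ be a non-zero proper term of the Harder--Narasimhan filtration of $\Phi^*G$. If $G'$ were preserved by the canonical connection of $\Phi^*G$, then by Cartier descent \cite[Theorem 5.1]{Katz} it would be the pull-back of a subsheaf destabilising $G$. So the connection induces a non-zero $\cO_Y$-linear map $G'\to(\Phi^*G/G')\otimes\Omega_Y$. Hence there is a non-zero map $G'\to(\Phi^*G/G')(nH+Z)$, and
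$$\mu_{\min}(G')\leq\mu_{\max}(\Phi^*G/G')+na .$$
In other words, consecutive Harder--Narasimhan slopes of $\Phi^*G$ differ by at most $na$. It follows that $w(\Phi^*G)$ is at most $0$, $\frac12n^2a^2$ or $2n^2a^2$, according as $G$ has rank $1$, $2$ or $3$.

Now let $G_i$ be the Harder--Narasimhan factors of $E$. Since $\Phi$ is flat, $\Phi^*E$ has a filtration whose factors are the Harder--Narasimhan factors of the sheaves $\Phi^*G_i$. Let $\nu'_1\geq\nu'_2\geq\nu'_3$ be their slopes, repeated according to rank. A subsheaf of $\Phi^*E$ of rank $j$ has degree at most $\nu'_1+\ldots+\nu'_j$. So the $\nu'_j$ majorise the Harder--Narasimhan slopes of $\Phi^*E$, and convexity gives
$$w(\Phi^*E)\leq\sum_j\bigl(\nu'_j-p\mu(E)\bigr)^2=p^2w(E)+\sum_iw(\Phi^*G_i).$$
Here the equality holds because the slopes coming from $\Phi^*G_i$ have mean $p\mu(G_i)$. If $E$ is not semistable, the ranks of the $G_i$ are $1,2$ or $1,1,1$. Both statements follow.
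\end{proof}

It remains to see that $Q$ itself is close to being semistable. A rank one subsheaf of $Q$ assigns to a general point of $X$ a line through that point. It can only have large degree if this field of lines agrees with many lines of $D$. The end of the next proof is the classical argument that a surface with a field of straight directions is ruled, in the form used in characteristic $p>d$ by Voloch \cite{Vol}.

\begin{lemma} \label{lem sub}
Every subsheaf $M\subset Q$ of rank one has degree less than $a/3$.
\end{lemma}
\begin{proof}
We may assume that $M$ is saturated. Then $M$ is a line bundle, and $M\to Q$ vanishes at only finitely many points. Let $S\subset V\otimes\cO_Y$ be the inverse image of $M$. It is an extension of $M$ by $\cO_Y(-H)$. Outside a finite set, $S$ is a subbundle, and so it defines a line $\ell(y)\subset\PP^3$ through the image of $y$. The dual of $S$ is generated by $V^*$ outside this finite set, so a general element of $V^*$ gives a section with finitely many zeros. Hence $-M\cdot H=c_2(S)\geq0$.

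For a line $L\subset D$ we have $Q|_L=T_L(-1)\oplus\cO_L^{\oplus2}$, where $T_L(-1)$ has degree $1$. So $M\cdot L\leq1$. If equality holds, then $M|_L=T_L(-1)$, that is, $\ell(y)=L$ for all $y\in L$. Let $D_0$ be the sum of the lines of $D$ with $M\cdot L=1$, and let $N_0$ be their number. Then
\begin{equation} \label{eq M}
M\cdot A\leq M\cdot H+\frac{N_0}{n},\qquad M\cdot H\leq0 .
\end{equation}
We may therefore assume that there is a line $L\subset D_0$. The partial derivatives of $f$ define a map $Q\to\cO_Y((d-1)H)$. On the smooth locus of $X$, its kernel is $T_X(-1)$.

Assume first that the composition $M\to\cO_Y((d-1)H)$ is non-zero. It vanishes along $D_0$, so there is an effective divisor $R\sim(d-1)H-M-D_0$. We have $R\cdot L=(d-1)-1+n=2n$. Since $X$ is smooth along $L$, the planes through $L$ cut out a base point free pencil in $|H-L|$. Hence $R\cdot H\geq R\cdot L$, which means that
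$$N_0\leq d(d-1)-M\cdot H-2n .$$
From \eqref{eq M} and $n\geq2$ we obtain
$$M\cdot A\leq\Bigl(1-\frac1n\Bigr)M\cdot H+\frac{d(d-1)-2n}{n}\leq n+1+\frac2n\leq d<\frac a3 .$$

Assume next that the composition is zero, so that $M(H)\subset T_X$ on the smooth locus $U$ of $X$. Let $u$ be a local generator of $\cO(-H)\subset V\otimes\cO$, and let $\delta$ be a vector field that generates $M(H)$ locally. If $u$ and $\delta$ are multiplied by units $g$ and $h$, then $u\wedge\delta u\wedge\delta^2u$ is multiplied by $g^3h^3$. So this expression defines a section $\theta$ of $\bigwedge^3V\otimes M^{-3}$ over $U$. The field $\delta$ is tangent to each line of $D_0$. Along such a line, $u$, $\delta u$ and $\delta^2u$ therefore take values in the corresponding two-dimensional subspace of $V$. Thus $\theta$ vanishes on $D_0$. If $\theta\neq0$, restriction to a general plane section gives $N_0\leq-3M\cdot H$. Then \eqref{eq M} and $n\geq2$ give
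$$M\cdot A\leq\Bigl(\frac1n-\frac13\Bigr)N_0\leq\frac{N}{3n}<\frac a3 .$$

Finally, we show that $\theta=0$ is impossible. We work in the function field of $X$. After renumbering the coordinates, we may take $u=(1,u_1,u_2,u_3)$ and $\delta u_1=1$. If $\theta=0$, then $\delta^2u$ is a linear combination of $u$ and $\delta u$. Its first two coordinates are zero, so $\delta^2u=0$. Consequently, for $0\leq j\leq d$, the element $\delta^j(f(u))=0$ equals $j!$ times the coefficient of $t^j$ in $f(u+t\,\delta u)$. Because $p>d$, all these coefficients vanish. Hence $\ell(y)\subset X$ wherever $\ell(y)$ is defined. But the map $y\mapsto\ell(y)$ takes the value $L$, and $L$ is an isolated point of the scheme of lines on $X$, since its normal bundle has degree $-n<0$. So the map is constant. This is absurd, because $\ell(y)$ passes through $y$.
\end{proof}

\begin{lemma} \label{lem Q}
We have $w(Q)\leq\frac12a\eta$.
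\end{lemma}
\begin{proof}
We may assume that $Q$ is not semistable. By Lemma \ref{lem sub}, its maximal destabilising subsheaf has rank two. Let the line bundle $B$ be the double dual of the quotient, and put $b=B\cdot A<a/3$.

The bundle $B$ is generated by global sections outside a finite set, so it is effective and nef. It is not trivial, because $H^0(Y,Q^*)$ is the kernel of $V^*\to H^0(Y,\cO_Y(H))$, which is zero. By the Hodge index theorem, $B\cdot H>0$. A general plane section $\Gamma$ of $X$ is a smooth plane curve of degree $d$, and $B|_\Gamma$ is globally generated of positive degree. Thus $h^0(B|_\Gamma)\geq2$. An effective divisor of degree at most $d-2$ on $\Gamma$ imposes independent conditions on plane curves of degree $d-3$, so by Riemann--Roch it does not move. We conclude that $b\geq B\cdot H\geq d-1$, and therefore $0<a-3b\leq\eta+3$.

The Harder--Narasimhan slopes of $Q$ are $(a-b)/2$, $(a-b)/2$ and $b$. Using $n\eta\geq1$, we get
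$$6\,w(Q)=(a-3b)^2\leq\eta^2+6\eta+9\leq\eta(\eta+6+9n)\leq3a\eta .$$
The last step holds because $6+9n<9d$ and $3a=9d+3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Write $w_e=p^{-2e}w(\Phi^{e*}Q)$. Lemma \ref{lem frobenius} says that $w_e\leq w_{e-1}+2n^2a^2p^{-2e}$ for all $e\geq1$.

If $Q$ is semistable, then $w_0=0$, so $w_e\leq2n^2a^2/(p^2-1)$ for all $e$. Lemma \ref{lem discriminant} gives $\eta\leq3n^2a/(p^2-1)$.

If $Q$ is not semistable, we use the second statement of Lemma \ref{lem frobenius} for the first step, and Lemma \ref{lem Q} for $w_0$. For all $e$, we find
$$w_e\leq\frac{a\eta}{2}+\frac{n^2a^2}{2p^2}+\frac{2n^2a^2}{p^2(p^2-1)}
=\frac{a\eta}{2}+\frac{n^2a^2(p^2+3)}{2p^2(p^2-1)}
\leq\frac{a\eta}{2}+\frac{n^2a^2}{2(p^2-4)} .$$
Now Lemma \ref{lem discriminant} gives $2a\eta\leq\frac32a\eta+\frac32n^2a^2/(p^2-4)$.

In both cases, $\eta\leq3n^2a/(p^2-4)$. We multiply by $n$ and use \eqref{eq a} to obtain the theorem.
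\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
The inequality of the theorem can be rewritten as
$$(p^2-3n^2-4)(N-2dn)\leq9dn^3 .$$
If $p>2d$, then $p^2-3n^2-4\geq p^2/4$, and the first claim follows. If $p>3(d-1)n$, then
$$p^2>9n^2(dn+1)>9dn^3+3n^2+4 .$$
So the integer $N-2dn$ is less than $1$.
\end{proof}

\begin{remark}
A complex normal surface with a skew set of $N$ lines specialises to a normal surface with a skew set of $N$ lines in arbitrarily large characteristic. So Corollary \ref{cor main} also gives a proof of Miyaoka's bound over $\mathbb{C}$ that is independent of the Bogomolov--Miyaoka--Yau inequality.
\end{remark}

\section{Extremal case} \label{sec extremal}

In this section, we check that Corollary \ref{cor main} is sharp for $d=4$ and $d=6$. The surfaces are of the classical form $\varphi(x_0,x_1)=\varphi(x_2,x_3)$. Over $\mathbb{C}$, their lines are studied in \cite{BS}, and sextics with $48$ disjoint lines are given in \cite{FLR}. We only have to see that nothing is lost in characteristic $p\geq5$.

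\begin{example} \label{ex extremal}
Assume $p\geq5$. For $d=4$, let $G\subset\SL_2(k)$ be the binary tetrahedral group and let $G_0$ be its quaternion subgroup. For $d=6$, let $G$ be the binary octahedral group and let $G_0$ be its binary tetrahedral subgroup. In both cases $G_0$ has order $d(d-2)$, and the order of $G$ is prime to $p$. In the standard coordinates, $G_0$ fixes the form
$$\varphi=x_0^4+2\sqrt{-3}\,x_0^2x_1^2+x_1^4,\qquad\text{respectively}\qquad\varphi=x_0x_1(x_0^4-x_1^4).$$
Fix $g\in G\setminus G_0$. Then $\varphi\circ g=\chi\varphi$, where $\chi$ is a primitive cube root of unity for $d=4$, and $\chi=-1$ for $d=6$. Choose a primitive twelfth root of unity $\zeta$ with $\zeta^d\chi=1$.

The surface $\varphi(x_0,x_1)=\varphi(x_2,x_3)$ is smooth, because $\varphi$ has distinct roots and $p\nmid d$. It contains the graph of each of the $2d(d-2)$ matrices in $G_0\cup\zeta gG_0$. The graphs of two distinct matrices $T$ and $T'$ meet if and only if $T^{-1}T'$ has the eigenvalue $1$. If $T$ and $T'$ lie in the same coset, then $T^{-1}T'$ is a non-trivial semisimple element of $\SL_2(k)$, so this does not happen. Otherwise $T^{-1}T'$ is $\zeta^{\pm1}$ times an element of $G\setminus G_0$. The eigenvalues of such an element have order $3$, $4$, $6$ or $8$, so again this does not happen. Hence the graphs are pairwise disjoint.
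\end{example}

\begin{proposition}
The largest skew set on a normal quartic surface has $16$ lines if $p\geq19$. The largest skew set on a normal sextic surface has $48$ lines if $p\geq61$. Both numbers are attained on smooth surfaces.
\end{proposition}
\begin{proof}
Combine Corollary \ref{cor main} and Example \ref{ex extremal}.
\end{proof}

\begin{remark}
For octic surfaces, Corollary \ref{cor main} gives the bound $96$ for $p\geq127$. The configuration in \cite{Bon} attains this number after reduction modulo all but finitely many primes. For $p=7$ the bound is false, by \cite{Coo}.
\end{remark}

\section{Surfaces with cubically many skew lines} \label{sec cubic}

We now drop all assumptions on the size of $p$. The following estimate is the usual bound by the second Betti number, adapted to normal surfaces.

\begin{proposition} \label{prop betti}
In any characteristic, a skew set on a normal surface $X\subset\PP^3$ of degree $d\geq4$ has at most $d^3-4d^2+6d-3$ lines.
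\end{proposition}
\begin{proof}
The lines $L_1,\ldots,L_N$ are Cartier divisors on $X$. The intersection matrix of $H,L_1,\ldots,L_N$ is non-degenerate, since the classes $H+\frac{1}{d-2}\sum L_i$ and $L_1,\ldots,L_N$ are pairwise orthogonal with non-zero squares. Write $X$ as the special fibre of a family of surfaces of degree $d$ over $k[[t]]$ with smooth geometric generic fibre $X'$. For a prime $l\neq p$, proper base change gives a ring homomorphism $H^*(X,\mathbb{Q}_l)\to H^*(X',\mathbb{Q}_l)$ that preserves the plane class. On both surfaces, $H^4$ is spanned by the square of the plane class. So the images of our $N+1$ classes have the same intersection matrix, and they are linearly independent. Hence $N+1\leq b_2(X')=d^3-4d^2+6d-2$.
\end{proof}

We show that the exponent $3$ cannot be lowered. Let $q$ be a power of $p$, and let $P$ be a three-dimensional projective space defined over $\FF_q$. We write $\sigma$ for the map that raises coordinates to the $q$-th power, both on $P$ and on the Grassmannian $\mathbb{G}\subset\PP^5$ of lines in $P$. Let $\langle\ ,\ \rangle$ be the polar form of the Pl\"ucker quadric. Two lines $\ell$ and $\ell'$ meet if and only if $\langle\ell,\ell'\rangle=0$. Consider the subscheme
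$$W=\{\ell\in\mathbb{G}:\langle\ell,\sigma\ell\rangle=0\}.$$
It has dimension three, because for $c\notin\FF_q$ the line through $(1:c:0:0)$ and $(0:0:1:c)$ does not belong to it. The mechanism of the construction is easiest to see in $\PP^4$.

\begin{example}
The two equations of $W$ in $\PP^5$ have the differentials $\langle\ ,\ell\rangle$ and $\langle\ ,\sigma\ell\rangle$. So $W$ is singular only at the finitely many $\FF_q$-rational lines. For each $y\in P(\FF_q)$, the lines through $y$ form a plane contained in $W$. Two of these planes meet in a single $\FF_q$-rational point. A general hyperplane section of $W$ is therefore a smooth surface of degree $2q+2$ in $\PP^4$ with $q^3+q^2+q+1$ pairwise disjoint lines.
\end{example}

To get a surface in $\PP^3$, we pull $W$ back along a suitable morphism $\PP^3\to\mathbb{G}$.

\begin{theorem} \label{thm cubic}
Let $p$ be odd and let $q$ be a power of $p$. There is a normal surface of degree $d=2q+2$ in $\PP^3$ with a skew set of
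$$2(q+1)(q^2+1)=\tfrac14\,d(d^2-4d+8)$$
lines.
\end{theorem}
\begin{proof}
We choose a quadratic form $b$ in four variables, defining a smooth quadric $\Sigma\subset P$, with the following properties.
\begin{enumerate}
\item $\Sigma$ contains no $\FF_q$-rational point.
\item Each $\FF_q$-rational line meets $\Sigma$ in two distinct points.
\item There are only finitely many $\ell\in W$ with $\sigma\ell\neq\ell$ such that the point $\ell\cap\sigma\ell$ lies on $\Sigma$ and the plane spanned by $\ell$ and $\sigma\ell$ is tangent to $\Sigma$ at that point.
\end{enumerate}
A general $b$ has these properties. This is clear for the first two. For a fixed $\ell$, the requirement in the third consists of three independent linear conditions on $b$. Since $\dim W=3$, the pairs $(\ell,b)$ that satisfy it form a set of dimension at most $10$, which is the dimension of the space of quadratic forms. So a general $b$ occurs in finitely many of them.

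Let $\mathcal{Q}\subset\PP^4$ be the smooth quadric $t^2=b(y)$, and let $\pi:\mathcal{Q}\to P$ be the double cover that forgets $t$. We recall the classical description of the lines on $\mathcal{Q}$. They are parametrised by a space $\PP^3$, on which their Pl\"ucker coordinates are quadratic forms. The lines through a point $z\in\mathcal{Q}$ form a line $L_z\subset\PP^3$. For $z\neq z'$, the lines $L_z$ and $L_{z'}$ meet if and only if the line $zz'$ lies on $\mathcal{Q}$. The lines on $\mathcal{Q}$ that meet a given one form a plane, and distinct lines give distinct planes.

A line $m\subset\mathcal{Q}$ is mapped isomorphically by $\pi$ to a line $\lambda(m)\subset P$. This defines a morphism $\lambda:\PP^3\to\mathbb{G}$, given by quadratic forms, whose fibres have at most two points. The restriction of $b$ to $\lambda(m)$ is the square of a linear form. So $\sigma\lambda(m)\neq\lambda(m)$ by the second property. We put
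$$f(m)=\langle\lambda(m),\sigma\lambda(m)\rangle .$$
This is a form of degree $2q+2$ on $\PP^3$.

We claim that if $f$ and all its partial derivatives vanish at $m$, then the lines $\ell=\lambda(m)$ and $\ell'=\sigma\ell$ meet in a point of $\Sigma$, and both lie in the tangent plane to $\Sigma$ at that point. Indeed, $q$-th powers have derivative zero. So the quadratic form $g=\langle\lambda(\,\cdot\,),\ell'\rangle$, in which $\ell'$ is kept fixed, also vanishes at $m$ together with its partial derivatives. The zero set of $g$ consists of the lines on $\mathcal{Q}$ that meet the conic $C=\pi^{-1}(\ell')$. It is the union of the lines $L_z$ with $z\in C$.

If $C$ were smooth, no line joining two of its points would lie on $\mathcal{Q}$. The quadric $g=0$ would then contain infinitely many pairwise disjoint lines, so it would be smooth, a contradiction. If $C$ consists of two distinct lines meeting at $z_0$, then $\ell'$ is tangent to $\Sigma$ at $y=\pi(z_0)$. The quadric $g=0$ is a union of two distinct planes through $L_{z_0}$. Hence $m\in L_{z_0}$ and $y\in\ell$. If $C$ is a double line, then $\ell'\subset\Sigma$, and we put $y=\ell\cap\ell'$. In the last two cases, $y$ lies on $\ell\cap\ell'\cap\Sigma$ and $\ell'\subset T_y\Sigma$. Since $b|_\ell$ is a square that vanishes at $y$, we also have $\ell\subset T_y\Sigma$. This proves the claim.

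By the claim and the third property, $f$ and its partial derivatives have only finitely many common zeros. So $f\neq0$, and $f$ defines a surface $X$ with isolated singularities. Such a surface in $\PP^3$ is reduced, irreducible and normal.

Now let $z\in\mathcal{Q}$ be a point such that $y=\pi(z)$ is $\FF_q$-rational. By the first property, there are exactly $2(q^3+q^2+q+1)$ such points. For $m\in L_z$, both $\lambda(m)$ and $\sigma\lambda(m)$ pass through $y$. Thus $L_z\subset X$. The two lines are distinct and $y\notin\Sigma$, so the claim shows that $X$ is smooth along $L_z$. Finally, suppose that $L_z$ and $L_{z'}$ meet, for two distinct such points $z$ and $z'$. Then the line $m=zz'$ lies on $\mathcal{Q}$, and $\lambda(m)$ contains two distinct $\FF_q$-rational points. This gives $\sigma\lambda(m)=\lambda(m)$, which we have excluded. So the lines $L_z$ form a skew set.
\end{proof}

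\begin{corollary}
Let $p$ be odd, and let $s(d)$ be the largest size of a skew set on a normal surface of degree $d$ in $\PP^3$ over $k$. Then
$$\frac14\leq\limsup_{d\to\infty}\frac{s(d)}{d^3}\leq1 .$$
\end{corollary}
\begin{proof}
This follows from Proposition \ref{prop betti} and Theorem \ref{thm cubic}.
\end{proof}

\begin{remark}
The skew sets of Theorem \ref{thm cubic} have more than $2d(d-2)$ lines as soon as $q\geq5$. For instance, in characteristic $5$ we get $312$ lines in degree $12$, where Miyaoka's number is $240$. Taking $q=p$, we see that skew sets of size about $d^3/4$ exist for $p=d/2-1$, while all skew sets have size $O(d^2)$ for $p>2d$. So for normal surfaces, the hypothesis $p>2d$ in Corollary \ref{cor main} has the right order of magnitude.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} Th. Bauer, S. Rams, \emph{Counting lines on projective surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023).

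\bibitem{BS} S. Boissi\`ere, A. Sarti, \emph{Counting lines on surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 39--52.

\bibitem{Bon} C. Bonnaf\'e, \emph{The Maschke octic contains 96 pairwise disjoint lines}, arXiv:2601.00033.

\bibitem{Coo} K. Coolsaet, \emph{Some large partial ovoids of $Q^-(5,q)$, for odd $q$}, Des. Codes Cryptogr. 72 (2014), 119--128.

\bibitem{DKMS} J. De Beule, A. Klein, K. Metsch, L. Storme, \emph{Partial ovoids and partial spreads in Hermitian polar spaces}, Des. Codes Cryptogr. 47 (2008), 21--34.

\bibitem{FLR} M. Ferreira, D. Lira, J. Rojas, \emph{A family of surfaces of degree six where Miyaoka's bound is sharp}, Bull. Braz. Math. Soc. 50 (2019).

\bibitem{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{Lan1} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276; Addendum, ibid. 160 (2004), 1211--1213.

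\bibitem{Lan2} A. Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces in positive characteristic}, Duke Math. J. 165 (2016), 2737--2769.

\bibitem{Miy} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Pan} D. Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. 13 (2009), 2205--2252.

\bibitem{Rams} S. Rams, \emph{Projective surfaces with many skew lines}, Proc. Amer. Math. Soc. 133 (2005), 11--13.

\bibitem{She} N. I. Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998), 659--664.

\bibitem{Sun} X. Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999), 41--52.

\bibitem{Vol} J. F. Voloch, \emph{Surfaces in $\PP^3$ over finite fields}, Contemp. Math. 324 (2003), 219--226.

\end{thebibliography}

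\end{document}
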